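\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Serre duality on quasicompact dagger spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newcommand{\pt}{\par\medskip\noindent\refstepcounter{satz}{\bf\thesatz}\ }
\newcommand{\pf}{{\sc Proof:} }
\newcommand{\ext}{{\rm Ext}}
\newcommand{\OO}{{\cal O}}
\newcommand{\EE}{{\cal E}}
\newcommand{\FF}{{\cal F}}
\newcommand{\GG}{{\cal G}}
\newcommand{\KK}{{\cal K}}
\newcommand{\DD}{{\cal D}}
\newcommand{\MM}{{\cal M}}
\newcommand{\BA}{{\cal A}}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth quasicompact separated dagger space which is quasifinite over an affine space, or more generally proper over a space with this quasifiniteness property. We show that Serre duality holds for all coherent modules on $X$ if and only if $X$ is proper over a compact Stein space. The non-archimedean ground field is arbitrary. We also prove the coherence theorem for all proper morphisms of dagger spaces.
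\end{abstract}

\begin{center}{\bf Introduction}\end{center}

For the purposes of duality, overconvergence makes a closed polydisc behave like a space without boundary. Let $X$ be a smooth affinoid dagger space of pure dimension $n$ over a spherically complete field. Grosse-Kl\"onne proved (\cite{gk}, 4.4) that for every coherent module $\FF$ the spaces $\ext^i_{\OO_X}(\FF,\omega_X)$ and $H_c^{n-i}(X,\FF)$ are topological duals of each other. He remarks (\cite{gk}, 4.5) that duality follows on more general quasicompact spaces, without saying on which. Loeffler and Zerbes (\cite{lz}, 14.7) treat singular affinoids, and observe that the theorem does not seem to extend in a straightforward way to non-affinoid spaces, even smooth ones. For rigid spaces, duality is known in the smooth Stein and smooth proper cases (\cite{chi}, \cite{vdp}, \cite{bey}). There is also Soor's duality theorem in derived categories of ind-Banach spaces (\cite{soor}), whose method he notes applies to dagger spaces. It concerns complexes, and does not decide whether the individual cohomology groups are dual to each other.

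We answer this question for a large class of spaces, over any complete non-trivially valued non-archimedean field. Call a quasicompact separated dagger space \emph{spreadable} if it maps with finite fibres to an affine space. Call it a \emph{compact Stein space} if its global functions separate geometric points and every bounded multiplicative seminorm on them comes from a point. Our main result, Theorem \ref{main}, says: \emph{if a smooth space $X$ is proper over a spreadable space, then Serre duality holds for all coherent modules on $X$ if and only if $X$ is proper over a compact Stein space.} So duality holds on every smooth space which is proper over an affinoid. On a quasicompact open subspace of a smooth affinoid it holds exactly in the compact Stein case; otherwise some non-zero $\ext$ class is orthogonal to all classes with compact support. For singular $X$ the same criterion decides whether all coherent cohomology is Hausdorff.

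Section 1 collects the functional analysis. In section 2 we remove both assumptions from the coherence theorem \cite{gk}, 3.5, and show that the second one is automatic, as suggested in \cite{gk}, 3.6. Section 3 contains the sufficiency of our criterion. It rests on Serre's closed range argument (\cite{se}); the Hausdorff property has a complex analogue due to Prill (\cite{pr}). Section 4 deals with holomorphic convexity. It adapts Rossi's local maximum principle (\cite{ro}; see \cite{wu}, 5.6, for a non-archimedean version on affine varieties) and ideas of Arens--Calder\'on and Harvey--Wells (\cite{ac}, \cite{hw}). Compact Stein spaces without overconvergence were studied in \cite{liu} and \cite{mp}.

Necessity is proven in section 5. Its starting point is that duality forces every global function to have only countably many eigenvalues on $H^1(X,\OO_X)$. Hence functions extend from almost all of its fibres, and Proposition \ref{thick} shows that these fibres detect any failure of convexity. Related arguments for open sets in complex manifolds are found in \cite{la} and \cite{siu}. Section 6 gives examples. One of them shows that the criterion becomes false if the hypothesis on $X$ is dropped.

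\section{Limits of Banach spaces}

Let $k$ be complete with respect to a non-trivial non-archimedean valuation. Fix $\varpi\in k$ with $0<|\varpi|<1$. All radii are taken in $|k^*|\otimes{\mathbb Q}$. The facts in this section are standard; we include proofs because $k$ need not be spherically complete.

\pt A Banach space of countable type is isomorphic to $k^r$ or $c_0$, and its closed subspaces have closed complements (\cite{roo}, 3.16). In particular, continuous linear forms extend from its subspaces.

An \emph{LS-space} is a union $E$ of Banach spaces $E_1\subset E_2\subset\cdots$ of countable type, in which each inclusion $E_s\to E_{s+1}$ has the form
$$x\mapsto\sum_j\alpha_j(x)y_j,\qquad \alpha_j\in E_s^\vee,\quad\|\alpha_j\|\le1,\quad y_j\to0\mbox{ in }E_{s+1}.$$
A subset is \emph{bounded} if it is a bounded subset of some $E_s$, and a linear map is bounded if it preserves bounded sets. A subspace $D$ is \emph{closed} if every $D_s=D\cap E_s$ is closed in $E_s$. Using complements one sees that then $D=\cup D_s$ and $E/D=\cup E_s/D_s$ are LS-spaces. The bounded linear forms on $E$ make up the Fr\'echet space $E^\vee=\varprojlim E_s^\vee$.

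\begin{lem}\label{ls}
(1) Let $\phi:E\to F$ be a bounded surjection of LS-spaces. Every bounded subset of $F$ is the image of a bounded set. A subspace of $F$ is closed if its preimage is, and a linear form on $F$ is bounded if its pullback is.\\
(2) If $D\subset E$ is closed, then $E^\vee\to D^\vee$ is surjective and $D$ is an intersection of kernels of elements of $E^\vee$.\\
(3) $E$ is the continuous dual of $E^\vee$.
\end{lem}

\pf (1) Fix $t$. The images of the Banach spaces $V_s=\{(x,y)\in E_s\times F_t\mid\phi(x)=y\}$ cover $F_t$. By the theorems of Baire and Banach, some $V_s\to F_t$ is an open surjection. All claims follow.

(2) The restriction $E_{s+1}^\vee\to E_s^\vee$ factors continuously through $e:E_{s+1}^\vee\to c_0$, $\mu\mapsto(\mu(y_j))_j$. For $t>s$, an element $x\in\ell^\infty=c_0^\vee$ annihilates $e(E_t^\vee)$ if and only if $\sum x_jy_j=0$. So the closure of $e(E_t^\vee)$ does not depend on $t$, and the image of $E_t^\vee$ in $E_s^\vee$ is dense in that of $E_{s+1}^\vee$. The topological Mittag-Leffler lemma gives $\varprojlim^1E_s^\vee=0$. Apply this to $E/D$ and pass to the limit in
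$$0\to(E_s/D_s)^\vee\to E_s^\vee\to D_s^\vee\to0$$
to get the first claim. For the second, extend linear forms from lines in $E/D$.

(3) A continuous form on $E^\vee$ is dominated by a multiple of $\|e(\cdot)\|$ for some $s$. It is therefore given by some $x\in\ell^\infty$, so it is evaluation at $\sum x_jy_j$. Injectivity follows from (2).

\pt From now on dagger spaces are quasicompact and separated, apart from the affine spaces ${\bf A}^N$ and the spaces in \ref{coh}. A finite module over a dagger algebra is a quotient of some $W_m^r$, where $W_m=\cup_{\rho>1}T_m(\rho)$ is the Washnitzer algebra. The images of the $T_m(\rho)^r$ make it an LS-space. Module homomorphisms and restriction maps are bounded (\cite{gk}, 1.8, 2.15). By \ref{ls}, our closed subspaces are those of the direct limit topology of \cite{gk}, 4.2.

For a coherent module $\GG$ on $X$, let $C^\bullet(\GG)$ be the \v Cech complex of a finite affinoid covering, with cocycles $Z^i(\GG)$ and coboundaries $B^i(\GG)$. We call $H^i(X,\GG)$ \emph{Hausdorff} if $B^i(\GG)$ is closed. This is independent of the covering: if a tilde refers to a refinement, apply \ref{ls}(1) to the surjection $Z^i\oplus\tilde C^{i-1}\to\tilde Z^i$.

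\section{Neighbourhoods and proper morphisms}

\pt We write $X'$ for the rigid space associated with a dagger space $X$, and $|X|$ for its Berkovich space, which is compact. The same bars denote the Berkovich space of a rigid space. Let $U$ be a closed subspace of the dagger polydisc ${\bf D}^m$. For $\rho\ge1$ near $1$ its equations define a closed subspace $U_\rho$ of the rigid polydisc ${\bf D}_\rho^m$ of radius $\rho$, and $\OO(U)=\varinjlim_{\rho>1}\OO(U_\rho)$. Hence finitely many functions, finite modules, linear maps, identities and inclusions of ideals always \emph{spread out} to $U_\rho$ for $\rho>1$ near $1$. The next lemma globalizes this description of dagger spaces as germs (compare \cite{bam}).

\begin{lem}\label{nbh}
Let $X=\cup U_i$ be a finite affinoid covering, with closed immersions $U_i\subset{\bf D}^{m_i}$. There is $\rho_0>1$ with the following properties.\\
(1) For $1\le\rho\le\rho_0$ the $U_{i,\rho}$ glue to a separated rigid space $X_\rho$, open in $X_{\rho_0}$, and $X_1=X'$.\\
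(2) For $\sigma<\rho$, $|U_{i,\rho}|$ is a neighbourhood of $|U_{i,\sigma}|$ in $|X_{\rho_0}|$. The $|X_\rho|$ with $\rho>1$ form a fundamental system of neighbourhoods of $|X|$, and $X_\rho^0=\cup_{\sigma<\rho}X_\sigma$ is partially proper.\\
(3) A coherent module $\GG$ on $X$ extends, after shrinking $\rho_0$, to a coherent module on $X_{\rho_0}$, again denoted by $\GG$, and
$$H^i(X,\GG)=\varinjlim_{\rho>1}H^i(X_\rho,\GG)=H^i(|X|,\GG).$$
\end{lem}

\pf (1) Since $X$ is separated, $U_{ij}=U_i\cap U_j$ is closed in $U_i\times U_j$. Spread it out to a closed subspace $U_{ij,\rho}\subset U_{i,\rho}\times U_{j,\rho}$, taking the diagonal for $i=j$. Symmetry and transitivity are inclusions of ideals, so for $\rho$ near $1$ we get an equivalence relation on $\coprod U_{i,\rho}$. As $U_{jj,\rho}$ is the diagonal, $U_{ij,\rho}\to U_{i,\rho}$ is a monomorphism.

Let $J$ be the ideal of $U_{ij,\rho}$ in $U_{i,\rho}\times{\bf D}_\rho^{m_j}$. The Jacobian map $J/J^2\to\OO_{U_{ij,\rho}}^{m_j}$ is bijective for $\rho=1$. The supports of its kernel and cokernel are compact, so it is bijective for $\rho$ near $1$. Thus $U_{ij,\rho}\to U_{i,\rho}$ is an \'etale monomorphism, hence an open immersion (\cite{bgr}, 7.3.3), and we can glue. The result is separated because the relation is closed.

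(2) A point in the interior of an affinoid domain relative to $k$ lies in its topological interior (\cite{be2}, 1.5.5). The rest follows from $U_{i,\sigma}\subset\subset U_{i,\rho}$, from $\cap_{\rho>1}|X_\rho|=|X|$ and from compactness.

(3) Spread out the modules $\GG(U_i)$ and their gluing data. Then $C^\bullet(\GG)$ is the direct limit of the \v Cech complexes of the coverings $(U_{i,\rho})_i$. The last equality follows from (2) and \cite{be2}, 1.3.6.

\begin{satz}\label{coh}
Let $f:X\to Y$ be a proper morphism of arbitrary dagger spaces and $\FF$ a coherent module on $X$. Locally on $Y$, the pair $(f',\FF')$ is obtained by base change from a proper morphism to some $Y_\rho$, $\rho>1$, and a coherent module on its source. All $R^qf_*\FF$ are coherent, and $(R^qf_*\FF)'\cong R^qf'_*\FF'$.
\end{satz}

\pf By the definition of properness (\cite{gk}, 2.24) we may assume the following: $Y$ is affinoid, and $X$ has a finite covering by affinoids $V_i$, closed in $Y\times{\bf D}^{r_i}$, such that for some $\epsilon<1$ the subsets $|T|\le\epsilon$ of the $V_i$ still cover $X$. Here $T$ is the coordinate tuple of ${\bf D}^{r_i}$. Apply \ref{nbh}. After shrinking $\rho_0$, the projections $V_{i,\rho}\to Y_\rho$ glue to morphisms $f_\rho:X_\rho\to Y_\rho$.

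Choose $\epsilon<\delta<1$. By \ref{nbh}(2), the union of the subsets $|T|<\delta$ of the $|V_{i,\rho_0}|$ is a neighbourhood of $|X|$. So it contains $|X_\tau|$ for some $\tau>1$. For $1\le\rho\le\tau$, every point of $X_\tau$ over $Y_\rho$ therefore lies in the subset $|T|\le\delta$ of some $V_{i,\rho}$. This shows both that $f_\tau$ is proper and that $f_\tau^{-1}(Y_\rho)=X_\rho$. The first claim follows.

Put $M=H^q(X_\tau,\FF)$. By Kiehl's theorem (\cite{ki}), $M$ is a finite $\OO(Y_\tau)$-module, and $H^q(f_\tau^{-1}V,\FF)=M\otimes\OO(V)$ for every affinoid subdomain $V\subset Y_\tau$. For a rational subdomain $W=\{|g_j|\le|g_0|\}$ of $Y$, put $W_\rho=\{|g_j|\le\rho|g_0|\}\subset Y_\rho$. Passing to the limit in \v Cech complexes gives
$$H^q(f^{-1}W,\FF)=\varinjlim_{\rho>1}M\otimes\OO(W_\rho)=M\otimes\OO(W).$$
So $R^qf_*\FF$ is associated with $M\otimes\OO(Y)$, while $R^qf'_*\FF'$ is associated with $M\otimes\OO(Y')$.

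\pt\label{stf} A finite algebra over a dagger algebra is a dagger algebra (\cite{gk}, 1.10). Thus the relative spectrum $Y_1$ of $f_*\OO_X$ exists, and $f$ factors into a proper morphism $\pi:X\to Y_1$ with $\pi_*\OO_X=\OO_{Y_1}$ and a finite morphism $Y_1\to Y$.

\section{Duality}

\pt We use the trace map of van der Put, in the generality of \cite{al}, section 5. For every smooth partially proper rigid space $S$ of pure dimension $n$ there is a linear form ${\rm tr}:H^n_c(S,\omega_S)\to k$, compatible with open immersions of such spaces. If $S$ is closed in an open polydisc $P$ of dimension $m$, then by construction it is, up to sign, the Gysin map to $H_c^m(P,\omega_P)$ followed by the residue.

Let $X$ be a smooth dagger space of pure dimension $n$. For $\rho$ near $1$ the space $\tilde X=X_\rho^0$ is smooth. We work on $|\tilde X|$ and shrink $\rho$ when necessary. The germ of $\tilde X$ along $|X|$ does not depend on choices, as one sees by applying \ref{nbh} to the union of two coverings. Let $\KK$ be a bounded complex of $\OO_{\tilde X}$-modules with coherent cohomology, and put $\DD\KK=R{\cal H}om(\KK,\omega)$. For a closed subset $C$, let $\KK_C$ be the restriction of $\KK$ to $C$, extended by zero. Put
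$$H^i(X,\KK)=H^i(|X|,\KK),\qquad H^j_c(X,\KK)=H^j_{|X|}(\tilde X,\KK).$$
The second definition is that of \cite{gk}, 4.3. We have
$$H^i(X,\KK)=H^i_c(\tilde X,\KK_{|X|}),\qquad H_c^j(X,\DD\KK)=\ext^j(\KK_{|X|},\omega).$$
So the Yoneda product and the trace give a pairing
\begin{equation}\label{pk}
H^i(X,\KK)\times H_c^{n-i}(X,\DD\KK)\to k.
\end{equation}
For a coherent module $\FF$ we have $\DD\DD\FF=\FF$. Moreover $H^i(X,\DD\FF)=\ext^i_{\OO_X}(\FF,\omega_X)$, by \ref{nbh}(3) and the local-to-global spectral sequences. Hence (\ref{pk}) contains the Serre pairing
\begin{equation}\label{ps}
\ext^i_{\OO_X}(\FF,\omega_X)\times H_c^{n-i}(X,\FF)\to k.
\end{equation}

\begin{lem}\label{aff}
Let $U$ be an intersection of some of the $U_i$ in \ref{nbh}, and let $\GG$ be coherent. Then $\ext^j(\GG_{|U|},\omega)=0$ for $j\ne n$, and the pairing identifies $\ext^n(\GG_{|U|},\omega)$ with $\GG(U)^\vee$.
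\end{lem}

\pf We follow the proof of \cite{gk}, 4.4. By \ref{ls} the functor $M\mapsto M^\vee$ is exact on finite $\OO(U)$-modules. So the claim for $\GG=\OO$ implies the claim for all $\GG$, by free resolutions.

First let $U={\bf D}^m$, inside a larger open polydisc $P$. Its complement is covered by the Stein spaces $|T_l|>1$. Laurent expansion in the \v Cech complex shows that $H^j_{|U|}(P,\omega)$ vanishes for $j\ne m$. For $j=m$ it consists of the forms $\sum a_\mu T^\mu dT$ with all $\mu_l<0$ which converge when all $|T_l|>1$. The residue pairing identifies this space with $W_m^\vee$.

In general $U=S\cap{\bf D}^m$, where $S$ is open in $\tilde X$ and closed in such a $P$. Apply the result for ${\bf D}^m$ to the module $\OO_S$, and use $R{\cal H}om_{\OO_P}(\OO_S,\omega_P)=\omega_S[n-m]$ and the above description of the trace on $S$. This gives the claim for $U$ and $\GG=\OO$.

\begin{pro}\label{cech}
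Let $\GG$ be coherent. The pairing (\ref{pk}) maps $H_c^{n-i}(X,\DD\GG)$ onto the space of bounded linear forms on $Z^i(\GG)$ which vanish on $B^i(\GG)$. This map is injective if $H^{i+1}(X,\GG)$ is Hausdorff. The group $H^i(X,\GG)$ is Hausdorff if and only if none of its non-zero elements is orthogonal to $H_c^{n-i}(X,\DD\GG)$.
\end{pro}

\pf The finite closed covering $(|U_i|)_i$ gives a resolution
$$0\to\GG_{|X|}\to\bigoplus_i\GG_{|U_i|}\to\bigoplus_{i<j}\GG_{|U_{ij}|}\to\cdots.$$
Its terms have cohomology with compact support only in degree $0$, and $\ext^j(-,\omega)$ only for $j=n$. So both sides of (\ref{pk}), and up to sign the pairing, are computed termwise. By \ref{aff}, $H_c^{n-i}(X,\DD\GG)$ is the $i$-th homology of $C^\bullet(\GG)^\vee$ (compare \cite{lz}). The first and last claims now follow from \ref{ls}(2). If $B^{i+1}$ is closed, a bounded form on $C^i$ which vanishes on $Z^i$ induces a bounded form on $B^{i+1}$, by \ref{ls}(1). The latter extends to $C^{i+1}$, which proves injectivity.

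\begin{satz}\label{dual}
Let $\pi:X\to Y$ be proper, and suppose $H^p(Y,\GG)=0$ for all coherent $\GG$ and all $p>0$. Put $R=\OO(Y)$, and let $\FF$ be a coherent module on $X$.\\
(1) $R$ is noetherian and finite $R$-modules are canonically LS-spaces. All $H^i(X,\FF)$ are finite over $R$ and Hausdorff.\\
(2) If $X$ is smooth of pure dimension $n$, then $\ext^i_{\OO_X}(\FF,\omega_X)$ is finite over $R$, and (\ref{ps}) induces isomorphisms
$$H_c^{n-i}(X,\FF)\cong\ext^i_{\OO_X}(\FF,\omega_X)^\vee,$$
$$\ext^i_{\OO_X}(\FF,\omega_X)\cong{\rm Hom}_{k,cont}(H_c^{n-i}(X,\FF),k),$$
where $H_c^{n-i}(X,\FF)$ carries the Fr\'echet topology given by the first one.
\end{satz}

\pf (1) Let $\GG$ be coherent on $Y$ and $N\subset\GG(Y)$ a submodule. As $Y$ is quasicompact, the subsheaf ${\cal N}$ generated by $N$ is generated by finitely many elements of $N$. As $\Gamma(Y,-)$ is exact on coherent modules, they generate ${\cal N}(Y)$. So $N={\cal N}(Y)$ is finitely generated. It is also closed, being the kernel of $\GG(Y)\to(\GG/{\cal N})(Y)$. Hence $R$ is noetherian and finite modules $R^r/N$ are LS-spaces. All $R$-linear maps between them are bounded, and $M\mapsto M^\vee$ is exact on them by \ref{ls}.

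By \ref{coh} the module $H^i(X,\FF)=\Gamma(Y,R^i\pi_*\FF)$ is finite, say equal to $R^r/N$. Lifting generators gives a bounded surjection $R^r\oplus C^{i-1}\to Z^i$, under which the preimage of $B^i$ is $N\oplus C^{i-1}$. By \ref{ls}(1), $B^i$ is closed, and $Z^i/B^i$ and $R^r/N$ have the same bounded forms.

(2) For every $\KK$ as above, the $R$-modules $H^i(X,\KK)$ are finite by (1). View $m\in H^i(X,\KK)$ as a morphism $\OO_{|X|}[-i]\to\KK_{|X|}$. For $\xi\in H_c^{n-i}(X,\DD\KK)$ the form $r\mapsto\langle rm,\xi\rangle=\pm\langle r,\xi\circ m\rangle$ on $R$ is bounded, by \ref{cech} for $\GG=\OO$. So (\ref{pk}) defines maps
$$H_c^{n-i}(X,\DD\KK)\to H^i(X,\KK)^\vee,$$
compatible with long exact sequences. They are bijective when $\KK$ is a single module, by (1) and \ref{cech}. By truncation and the five lemma they are bijective in general. Take $\KK=\DD\FF$ and use \ref{ls}(3).

\section{Holomorphic convexity}

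\pt Let $\BA$ be a commutative Banach $k$-algebra whose norm is the supremum over its Berkovich spectrum $\MM(\BA)$. A \emph{boundary} is a closed subset on which every $|g|$, $g\in\BA$, attains its maximum. In any Banach algebra, an element without zeros on the spectrum is a unit, and the supremum of $|g|$ is the spectral radius of $g$ (\cite{be1}, 1.2.4, 1.3.1).

For $f\in\BA$ and $W=\{|f|\le1\}$, resp. $W=\{|f|\ge1\}$, let $\BA_W$ be the separated completion of $\BA$, resp. $\BA[1/f]$, for the supremum over $W$. Then $\MM(\BA_W)=W$.

\begin{lem}\label{rossi}
If $K$ is a boundary for $\BA$, then $L=(K\cap W)\cup\{|f|=1\}$ is a boundary for $\BA_W$.
\end{lem}

\pf Otherwise, after approximating, taking powers and scaling, we find $y\in W$ and $g\in\BA$, resp. $g\in\BA[T^{-1}]$, such that $|g(f)|<1$ on $L$ and $|g(f)(y)|>1$. The image of $g$ in $\BA\langle T^{\pm1}\rangle/\overline{(T-f)}$ has spectral radius $<1$. Replacing $g$ by a power, we can write
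$$g=\phi+(T-f)\psi,\qquad\phi,\psi\in\BA\langle T^{\pm1}\rangle,\quad\|\phi\|\le1.$$
Split $\phi=\phi^++\phi^-$ and $\psi=\psi^++\psi^-$ into the terms with exponents $\ge0$ and $<0$. Suppose $W=\{|f|\le1\}$. The element
$$a=g-\phi^+-(T-f)\psi^+=\phi^-+(T-f)\psi^-$$
lies in $\BA\langle T\rangle\cap\BA\langle T^{-1}\rangle=\BA$. Its values are those of $g-\phi^+(f)$ on $W$, and those of $\phi^-(f)$ outside $W$. So $|a|\le1$ on $K$ and $|a(y)|>1$, a contradiction. For $W=\{|f|\ge1\}$, interchange the superscripts $+$ and $-$.

\begin{lem}\label{poly}
Put $\gamma=|\varpi|^4$. If a compact set $C\subset|{\bf A}^1|$ contains at most countably many points of $k$, there is $P\in k[T]$ of degree $d\ge1$ with
$$\gamma^d\max(1,|T|)^d\le|P|\le\max(1,|T|)^d\quad\mbox{on }C.$$
\end{lem}

\pf Give $\Lambda=\{\sum_{j\ge0}e_j\varpi^j\mid e_j\in\{0,1\}\}$ the uniform product measure. It is covered by $2^l$ disjoint discs $|T-\lambda|\le|\varpi|^l$ of equal measure, with centres $\lambda=\sum_{j<l}e_j\varpi^j$. As $l\to\infty$, the part of $\Lambda$ lying in discs which meet $C$ decreases to the null set $\Lambda\cap C$. So for some $l$ there are $d\ge2^{l-1}$ discs which miss $C$. Let $P$ be the product of the $T-\lambda$ over their centres.

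Only the lower bound at points $\xi\in C$ with $|T(\xi)|\le1$ needs proof. There every factor has absolute value $>|\varpi|^l$. For $0\le j<l$, at most $2^{l-j}$ factors have absolute value $\le|\varpi|^j$. Hence $|P(\xi)|\ge|\varpi|^e$ with $e=\sum_{j<l}2^{l-j}\le4d$.

\begin{pro}\label{thick}
Let $A\subset\BA$ be a dense subalgebra and $K\ne\MM(\BA)$ a boundary. There is $f\in A$ such that, for uncountably many $\lambda\in k$, the function $f-\lambda$ has a zero on $\MM(\BA)-K$.
\end{pro}

\pf Suppose not, and let $y\notin K$. There is a neighbourhood $W=\{|h_1|\le1,\ldots,|h_m|\le1\}$ of $y$ which misses $K$, where each $h_i$ is $f_i$ or $1/f_i$ for some $f_i\in A$, and $|h_i(y)|<1$. Applying \ref{rossi} $m$ times, we obtain a Banach algebra $\BA_W$ with spectrum $W$, for which the union of the faces $W\cap\{|h_i|=1\}$ is a boundary.

Choose $a\in k$ with $|a|>\gamma^{-m}$, and then $N$ so large that $t_i=ah_i^N$ satisfies $|t_i(y)|\le1$ for all $i$. By our assumption, applied to $f_i^N$, the compact set $t_i(W)$ contains at most countably many points of $k$. Choose $P_i$ for this set by \ref{poly}. Taking powers, we may assume that the $P_i$ have the same degree $d$. The $P_i(t_i)$ are units of $\BA_W$. The element $g=\prod_iP_i(t_i)^{-1}$ satisfies $|g(y)|\ge1$, but $|g|\le(\gamma^m|a|)^{-d}<1$ on every face. This is a contradiction.

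\pt\label{defs} For a dagger space $Y$, let $\|\cdot\|$ be the supremum seminorm on $\OO(Y)$. Let $\hat Y$ be the set of multiplicative seminorms on $\OO(Y)$ bounded by $\|\cdot\|$, that is, the spectrum of the separated completion. We call $Y$

(i) \emph{holomorphically convex} if $|Y|\to\hat Y$ is surjective;

(ii) \emph{holomorphically separable} if $\OO(Y)$ separates the points of $Y$ with values in an algebraic closure of $k$;

(iii) a \emph{compact Stein space} if it satisfies (i) and (ii);

(iv) \emph{spreadable} if there is a morphism $Y\to{\bf A}^N$ with finite fibres.

\noindent Affinoids are compact Stein spaces. When we add components to a morphism $z:Y\to{\bf A}^N$, the closed subspace $Y\times_{{\bf A}^N}Y$ of $Y\times Y$ decreases. So it has a smallest value $Q$. The geometric points of $Q$ are the pairs which $\OO(Y)$ does not separate. In particular (ii) implies (iv).

\begin{pro}\label{thmb}
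Suppose that $Y$ is holomorphically convex and that $Q$ has only finitely many points off the diagonal. Then $H^p(Y,\GG)=0$ for all coherent $\GG$ and all $p>0$, and $Y$ is a compact Stein space.
\end{pro}

\pf Choose $z:Y\to{\bf A}^N$ defining $Q$. For $\rho>1$ near $1$, both $z$ and $\GG$ extend to $Y_\rho$. The hypothesis on $Q$ is expressed by an inclusion of ideals, so it spreads out: $Y_\rho\times_{{\bf A}^N}Y_\rho$ is supported on the diagonal and finitely many points of $Y\times Y$. Thus $z$ has finite fibres on $|Y_\rho|$, and $z^{-1}(z(|Y|))=|Y|$. Put
$$U=|{\bf A}^N|-z(|Y_\rho|-|Y_\rho^0|),\qquad V=z^{-1}(U)\subset|Y_\rho^0|.$$
Then $U$ is an open neighbourhood of $z(|Y|)$. The morphism $V\to U$ is topologically proper and has no boundary, and its fibres are finite. Hence it is finite (\cite{be1}, 3.3.8).

Consider finite tuples $g$ in $\OO(Y)$ which begin with $z$. For each, consider the Weierstrass domains $D$ in the target of $g$ defined by finitely many polynomial inequalities $|P|\le r$ with $r>\|P(g)\|$, among them one for each coordinate. Let $D^{out}$ be the compact set of points of $|D|$ whose first $N$ coordinates give a point outside $U$. These sets form a cofiltered system. A point of its limit would be a multiplicative seminorm on the polynomial ring with variables indexed by $\OO(Y)$, bounded by the pullback of $\|\cdot\|$. It would thus be a point of $\hat Y$ which $z$ maps outside $U$, contrary to convexity. So some $D^{out}$ is empty.

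For this $D$ and for $\sigma>1$ near $1$, the tuple $g$ extends to a morphism $Y_\sigma\to D$. Hence the inclusion $Y_\sigma\to Y_\rho$ factors through $D\times_UV$. This space is finite over $D$, so it is affinoid. Therefore $H^p(Y_\rho,\GG)\to H^p(Y_\sigma,\GG)$ is zero for $p>0$, and \ref{nbh}(3) gives the vanishing. In particular functions extend from finite closed subspaces, so $Y$ is holomorphically separable.

\section{The criterion}

\begin{lem}\label{eig}
Suppose that $H^1(X,\EE)$ is Hausdorff for every extension $\EE$ of $\OO_X$ by $\OO_X$. Then every $f\in A=\OO(X)$ has at most countably many eigenvalues $\lambda\in k$ on $M=H^1(X,\OO_X)$.
\end{lem}

\pf If $\EE$ has class $c\in M$, then $Ac$ is the kernel of $M\to H^1(X,\EE)$. Taking $c=0$ shows that $M=\cup M_s$ is an LS-space, and in general we see that $Ac$ is closed. Products of bounded subsets of $A$ and $M$ are bounded.

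Suppose there are uncountably many eigenvalues. Then the unit ball of some $M_s$ contains eigenvectors $m_1,m_2,\ldots$ with distinct eigenvalues $\lambda_1,\lambda_2,\ldots$. Put $P_j(T)=\prod_{i<j}(T-\lambda_i)/(\lambda_j-\lambda_i)$. Choose $\epsilon_l\in k^*$ recursively, so small that
$$|\epsilon_l|\le2^{-l}\|m_l\|_{M_t}\quad(s\le t\le s+l),$$
$$|\epsilon_l|\max(1,|P_j(\lambda_l)|)^2\le2^{-l}|\epsilon_j|^2\quad(j<l).$$
By the first condition the sequence $(\epsilon_j^{-1}m_j)_j$ is unbounded in $M$.

Put $c=\sum_l\epsilon_lm_l$. The elements
$$u_j=\epsilon_j^{-1}P_j(f)c=m_j+\sum_{l>j}\epsilon_j^{-1}\epsilon_lP_j(\lambda_l)m_l$$
form a bounded sequence in the closed subspace $Ac$. By \ref{ls}(1) we have $u_j=a_jc$ for a bounded sequence $(a_j)$ in $A$. Therefore $P_j(f)u_j=a_jP_j(f)c=\epsilon_ja_ju_j$. Expanding the left side gives
$$\epsilon_j^{-1}m_j=a_ju_j-\sum_{l>j}\epsilon_j^{-2}\epsilon_lP_j(\lambda_l)^2m_l.$$
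The right side is a bounded sequence, a contradiction.

\pt We define \emph{sliceable} dagger spaces by recursion on the dimension. The empty space, of dimension $-1$, is sliceable. A non-empty $X$ is sliceable if for every $f\in\OO(X)$ and all $\lambda\in k$ outside a countable set the following holds: the closed subspace $Z$ defined by $f-\lambda$ has smaller dimension than $X$ and is sliceable, and
$$\OO(X)/(f-\lambda)\cong\OO(Z).$$

\begin{pro}\label{slice}
(1) Suppose that $H^1(Z,\EE)$ is Hausdorff whenever $Z\subset X$ is a regular closed immersion of constant codimension $\ge0$ and $\EE$ is an extension of $\OO_Z$ by $\OO_Z$. Then $X$ is sliceable.\\
(2) If $X$ is sliceable and $\pi:X\to Y$ is proper with $\pi_*\OO_X=\OO_Y$, then $Y$ is sliceable.\\
(3) A sliceable space is holomorphically convex.\\
(4) A sliceable and spreadable space is a compact Stein space.
\end{pro}

\pf Each part is proven by induction on the dimension, starting from the empty space. On a given coherent module, $f-\lambda$ is injective for all but finitely many $\lambda$, because on each member of a finite affinoid covering there are only finitely many associated primes.

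(1) By \ref{eig}, for $\lambda$ outside a countable set, $f-\lambda$ is injective on both $\OO_X$ and $H^1(X,\OO_X)$. Then $\dim Z<\dim X$, and the long exact sequence gives $\OO(X)/(f-\lambda)\cong\OO(Z)$. The hypothesis passes to $Z$, so $Z$ is sliceable.

(2) Discard also those $\lambda$ for which $f-\lambda$ fails to be injective on $\OO_X$ or on the coherent module $R^1\pi_*\OO_X$. If $Z_X$ and $Z_Y$ are the zero loci, then $\pi_*\OO_{Z_X}=\OO_{Z_Y}$ and $\dim Z_Y<\dim Y$. So $\OO(Z_Y)=\OO(Z_X)=\OO(Y)/(f-\lambda)$, and $Z_Y$ is sliceable by induction on $\dim X$.

(3) The image $K$ of $|X|$ in $\hat X$ is a boundary. Suppose $K\ne\hat X$. By \ref{thick} we find $f$, $\lambda$ and $\chi\in\hat X-K$ such that $f-\lambda$ vanishes at $\chi$, its zero locus $Z$ is sliceable of smaller dimension, and $\OO(X)/(f-\lambda)\cong\OO(Z)$. So $\chi$ is a multiplicative seminorm on $\OO(Z)$.

Let $b\in\OO(Z)$ with $\|b\|<1$. Then $|b|<1$ on some $Z_\rho$ with $\rho>1$, so the powers of $b$ are bounded in the LS-space $\OO(Z)$. By \ref{ls}(1) they lift to a bounded subset of $\OO(X)$, on which $\|\cdot\|$ and hence $\chi$ is bounded. Thus $\chi(b)\le1$. Applying this to scalar multiples of powers, we get $\chi\in\hat Z$. By induction $\chi$ comes from $|Z|\subset|X|$, a contradiction.

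(4) Call the space $Y$. By (3) and \ref{thmb} it suffices to show that $Q$ has only finitely many points off the diagonal. Otherwise $Q'$ contains a locally closed integral affinoid $W$ of positive dimension which misses the diagonal. Choose $z:Y\to{\bf A}^N$ which defines $Q$ and has finite fibres. Then $W\to{\bf A}^N$ has finite fibres. So some polynomial $f$ in $z$ is neither zero nor a unit in the domain $\OO(W)$.

Ideals of $\OO(W)$ are closed, so there is $C$ with $\|g\|\le C\|fg\|$ for all $g$, in a Banach norm. For $|\lambda|<C^{-1}$ the same estimate holds with $f-\lambda$ in place of $f$. If $f-\lambda$ were a unit, its inverse would have operator norm $\le C$, and $f=(f-\lambda)+\lambda$ would be a unit too. Hence $f-\lambda$ has a zero on $W$ for all these uncountably many $\lambda$. Such a zero gives two distinct geometric points of $Z=\{f=\lambda\}\subset Y$ which $\OO(Y)$ does not separate. But for $\lambda$ outside a countable set, $Z$ is a compact Stein space by induction, and $\OO(Y)\to\OO(Z)$ is surjective. This is a contradiction.

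\begin{satz}\label{main}
Let $X$ be a quasicompact separated dagger space which admits a proper morphism to a spreadable space. The following are equivalent:\\
(a) $X$ admits a proper morphism to a compact Stein space.\\
(b) $H^i(X,\FF)$ is Hausdorff for all coherent $\FF$ and all $i$.\\
(c) $H^1(X,\FF)$ is Hausdorff for all coherent $\FF$.\\
If $X$ is smooth of pure dimension $n$, they are also equivalent to:\\
(d) (Serre duality) For all coherent $\FF$ and all $i$, there are an LS-structure on $\ext^i_{\OO_X}(\FF,\omega_X)$ and a Fr\'echet topology on $H_c^{n-i}(X,\FF)$ for which (\ref{ps}) identifies each space with the continuous dual of the other.\\
(e) For all coherent $\FF$ and all $i$, no non-zero element of $\ext^i_{\OO_X}(\FF,\omega_X)$ is orthogonal to $H_c^{n-i}(X,\FF)$.\\
If $X$ itself is spreadable, these conditions hold if and only if $X$ is a compact Stein space.
\end{satz}

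\pf By \ref{thmb} and \ref{dual}, (a) implies (b) and, for smooth $X$, (d). Clearly (b) implies (c) and (d) implies (e).

Both (c) and (e) imply the hypothesis of \ref{slice}(1). For (c) this is obvious. Assume (e), and let $\EE$ be locally free on a regularly immersed $Z$ of codimension $c$. Then $\DD\EE=\FF[-c]$ with $\FF={\cal E}xt^c(\EE,\omega_X)$, so $\EE=(\DD\FF)[c]$. Hence the pairing (\ref{pk}) for $H^1(X,\EE)$ is, up to sign, the pairing (\ref{ps}) for $\ext^{c+1}_{\OO_X}(\FF,\omega_X)$. By \ref{cech}, $H^1(X,\EE)$ is Hausdorff.

So under (c) or (e) the space $X$ is sliceable. A space finite over a spreadable space is spreadable. By \ref{stf} there is therefore a proper morphism $\pi:X\to Y$ with $Y$ spreadable and $\pi_*\OO_X=\OO_Y$. By \ref{slice}(2) and (4), $Y$ is a compact Stein space, which proves (a). If $X$ is spreadable we can take $Y=X$.

\pt The hypothesis on $X$ was used only in the last paragraph. So for \emph{every} quasicompact separated $X$, each of (b)--(e) implies that $X$ is sliceable, and in particular holomorphically convex.

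\section{Examples}

\pt For $n\ge2$ let $X=\{\max_i|T_i|=1\}\subset{\bf D}^n$. Laurent expansion gives $\OO(X)=W_n$, so evaluation at the origin is a point of $\hat X$ which does not come from $|X|$. By \ref{main}, Serre duality fails for some coherent module on $X$.

It can fail already for $\FF=\omega_X$. Let $X=U_1\cup U_2\subset{\bf D}^2$ with
$$U_1=\{|x|=1,\ |\varpi|\le|y|\le1\},\qquad U_2=\{|\varpi|\le|x|\le1,\ |y|=1\}.$$
The space $B^1(\OO)\subset\OO(U_1\cap U_2)$ contains all Laurent polynomials, so a bounded form which vanishes on it is zero. It does not contain $\sum_{j\ge0}\varpi^j(xy)^{-j}$, because in a function on $U_1$ or $U_2$ the coefficient of $(xy)^{-j}$ is $o(|\varpi|^j)$. By \ref{cech} the non-zero space $H^1(X,\OO_X)=\ext^1_{\OO_X}(\omega_X,\omega_X)$ pairs to zero with $H^1_c(X,\omega_X)$.

\pt One might hope that holomorphic convexity is sufficient for duality in general. It is not. Let $X=\{(x,y)\in{\bf D}\times{\bf P}^1\mid\max(|x|,|y|)\ge1\}$. Global functions depend only on $x$, since the fibres over $|x|=1$ are proper. So $\hat X=|{\bf D}|$, and $X$ is holomorphically convex. But for $|\lambda|<1$ the function $1/y$ on the fibre $x=\lambda$ does not extend. Hence $X$ is not sliceable, and (e) fails.

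One might instead hope that (a) is necessary in general. This is false as well.

\begin{pro}
Suppose ${\rm char}(k)=0$, and let $X=\{|x_0|\le\max(|x_1|,|x_2|)\}\subset{\bf P}^2$ be the complement of an open bidisc. Then $X$ satisfies (b) and (e) of \ref{main}, but not (a).
\end{pro}

\pf Expansion along the line $\ell=\{x_0=0\}\subset X$ shows $\OO(X)=k$. The closed subspace $x_2=0$ is a disc, and its ring of functions is not finite over $k$. So (a) fails, by \ref{thmb} and \ref{dual}(1).

The space $X$ is covered by the two bidiscs $U_1,U_2$ on which $|x_1|$, resp. $|x_2|$, is maximal. So for (b) only $H^1$ matters. Put $I={\bf D}^2\times{\bf P}^1$ and
$$q:I\to X,\qquad(a,b,(x_1:x_2))\mapsto(ax_1+bx_2:x_1:x_2).$$
Then $q^{-1}U_i\cong U_i\times{\bf D}$ and $\Omega_{I/X}\cong q^*\OO(1)$.

First let $\EE$ be a vector bundle with $H^0(\ell,\EE(1))=0$. A section of $q^*\EE(1)$ vanishes to infinite order along $\{0\}\times{\bf P}^1$, whose normal bundle is trivial; so it is zero. Suppose $c\in\EE(U_1\cap U_2)$ satisfies $q^*c=s_1-s_2$ with $s_i$ defined on $q^{-1}U_i$. The relative differentials $d_{I/X}s_i$ glue to a section of $q^*\EE(1)$, so they vanish, and $s_i$ comes from $U_i$. Thus $B^1(\EE)$ is the preimage of $B^1(q^*\EE)$, which is closed by \ref{dual}(1).

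Next let $\EE$ be any vector bundle. For large $m$ the first case applies to $\EE(-m)$. The cokernel of $x_0^m:\EE(-m)\to\EE$ has proper support, hence finite dimensional cohomology. So there is a bounded surjection
$$Z^1(\EE(-m))\oplus C^0(\EE)\oplus k^r\to Z^1(\EE)$$
under which the preimage of $B^1(\EE)$ contains the closed subspace $B^1(\EE(-m))\oplus C^0(\EE)$ with finite codimension. By \ref{ls}(1), $B^1(\EE)$ is closed.

Finally let $\GG$ be coherent. Its double dual $\EE$ is a vector bundle, as $X$ is a smooth surface. The map $\GG\to\EE$ has a cokernel of finite length, and a kernel ${\cal T}$ supported in dimension $\le1$. Irreducible separated quasicompact rigid curves are affinoid or projective (\cite{fm}). So $H^1(X_\rho,{\cal T})$ is finite dimensional for $\rho$ near $1$, and $H^1(X,{\cal T})$ has at most countable dimension. Hence $B^1(\GG)$ has a complement $V$ of at most countable dimension in the closed preimage $D$ of $B^1(\EE)$. View $V$ as an LS-space with finite dimensional steps. Applying \ref{ls}(1) to $C^0(\GG)\oplus V\to D$ shows that $B^1(\GG)$ is closed. This proves (b).

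By \ref{cech} we now have $H_c^{2-p}(X,\DD\GG)=H^p(X,\GG)^\vee$ for all coherent $\GG$, and this vanishes unless $p\in\{0,1\}$. So for any $\KK$, truncation exhibits $H^i(X,\KK)$ as an extension of $H^0(X,{\cal H}^i\KK)$ by $H^1(X,{\cal H}^{i-1}\KK)$. It exhibits $H_c^{2-i}(X,\DD\KK)$ as an extension of their duals in the opposite order, compatibly with (\ref{pk}). Therefore (\ref{pk}) is non-degenerate, which gives (e).

\pt So the hypothesis of \ref{main} cannot be omitted. For spaces outside it we have the necessary condition of sliceability, but we do not know a criterion.

\end{document}
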